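\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Failure of finite generation]{Failure of finite generation and abundance for quotient singularities in char $p$}
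\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic we construct projective threefolds with quotient singularities by group schemes of order $p$ whose canonical rings are not finitely generated, and others which have nef canonical divisor but no pluricanonical forms. For smooth proper algebraic stacks with finite, generically trivial stabilisers, both failures occur in dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, of arbitrary characteristic $p>0$.

For $p>5$, Waldron \cite{waldron} proved that projective klt threefold pairs have finitely generated log canonical rings, building on Birkar's result \cite{birkar} in the big case. His main step was abundance in Kodaira dimension two. After further work, including \cite{dw}, \cite{xz} and \cite{xu}, the last case of abundance for threefolds is treated in the preprints \cite{bwx} for $p>42$ and \cite{openai} for $p>3$.

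In characteristic zero, quotient singularities are klt, so \cite{bchm} gives finite generation for varieties with quotient singularities and for orbifolds. In characteristic $p$ a quotient by a finite group scheme need not be klt. Such quotients are hard to avoid: they arise from $p$-closed vector fields, and as bases of elliptic fibrations with wild fibres. This leads to the following question.

\begin{quest}\label{question}
Do finite generation of the canonical ring and abundance hold in characteristic $p$ for projective varieties with quotient singularities? Do they hold for smooth proper stacks with finite, generically trivial stabilisers?
\end{quest}

We answer both parts negatively. This falls short of deciding either conjecture for klt pairs in higher dimension: our varieties are not log canonical (Remark \ref{notlc}), and we prove nothing new about klt pairs.

\begin{thm}\label{varieties}
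There are normal projective varieties $X$ with the following properties.
\begin{enumerate}
\item If $k\neq\Fbar$: a threefold with $K_X$ nef and big, whose canonical ring
$$R(K_X)=\bigoplus_{n\geq0}H^0(X,nK_X)$$
is not finitely generated.
\item If $k\neq\Fbar$: a threefold with $K_X$ nef and $H^0(X,nK_X)=0$ for all $n>0$.
\item For every $k$: a fourfold with $K_X$ nef and big, whose canonical ring is not finitely generated.
\end{enumerate}
In each case $pK_X$ is Cartier, $X$ is Zariski locally the quotient of a smooth variety by $\alpha_p$ or $\mu_p$, and $X$ is universally homeomorphic to a smooth projective variety.
\end{thm}

These dimensions are the smallest possible. Quotient singularities are $\Q$-factorial, so finite generation and abundance hold for such surfaces by \cite{tanaka}. Over $\Fbar$, a nef and big canonical divisor on a $\Q$-factorial threefold is semi-ample by \cite[0.5]{keel}.

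By an \emph{orbifold} we mean a smooth, proper, connected algebraic stack with finite diagonal and projective coarse space, which has a dense open subscheme. Stabilisers may be non-reduced.

\begin{thm}\label{stacks}
There are orbifolds $\cX$ with the following properties.
\begin{enumerate}
\item If $k\neq\Fbar$: a surface with $K_\cX$ nef and big, whose canonical ring is not finitely generated.
\item If $k\neq\Fbar$: surfaces with $K_\cX$ nef of numerical dimension one, of Kodaira dimension $0$ and of Kodaira dimension $-\infty$.
\item For every $k$: a threefold with $K_\cX$ nef and big, whose canonical ring is not finitely generated.
\item For every $k$: a threefold with irrational canonical volume.
\end{enumerate}
In each case the coarse space is smooth and every non-trivial stabiliser is $\alpha_p$.
\end{thm}

The product of the surface in (1) with an elliptic curve has nef canonical divisor of Kodaira dimension two which is not semi-ample. So neither of the two main theorems of \cite{waldron} extends to orbifolds.

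The statements on finite generation come from a general result, which shows that any divisor can be built into a canonical divisor.

\begin{thm}\label{universal}
Let $V$ be a smooth projective variety of dimension $d\geq1$ and $L$ a Cartier divisor on $V$. There are a projective variety of dimension $d+2$ with quotient singularities, and an orbifold of dimension $d+1$, such that for each of them the canonical divisor $K$ is big, $K$ is nef if and only if $L$ is nef, and $K$ is semi-ample if and only if $L$ is semi-ample.
\end{thm}

The proofs rest on the fact that $\alpha_p$, unlike a finite group, has $\Gm$ as its automorphism group. We use this to produce a surface with quotient singularities, and a one-dimensional orbifold, which have ample canonical divisor and a non-trivial action of $\Gm$. We then twist them by a line bundle $M$ on a base $Z$. The pluricanonical forms on the total space are made up of sections of divisors $nK_Z+jM$, and $M$ can be chosen freely.

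Several ingredients are classical. The use of a non-torsion line bundle of degree zero goes back to Zariski \cite{zariski}, and the use of split projective bundles over abelian surfaces to Cutkosky \cite{cutkosky}. Over $\Fbar$ we rely on Totaro's example \cite{totaro}. Canonical divisors of quotients by vector fields were computed by Rudakov and Shafarevich \cite{rs}, and discrepancies of $\alpha_p$-quotients are studied in \cite{ty}. Our orbifolds are infinitesimal analogues of Kobin's Artin--Schreier root stacks \cite{kobin}. Finite generation is already known to fail for other kinds of singularities, for instance for normal crossing surfaces \cite{kollar} and for normal $\Q$-Gorenstein surfaces \cite{moriyama}.

\section{Preliminaries}

\subsection{Quotients and orbifolds}

\begin{defn}
A normal variety has \emph{quotient singularities} if it is \'etale locally of the form $U/G$, where $U$ is smooth and affine and $G$ is a finite group scheme over $k$.
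\end{defn}

If $G$ acts freely then $U\to U/G$ is a $G$-torsor. In particular it is faithfully flat, so $U/G$ is smooth. For any action, the stack $[U/G]$ is algebraic with finite diagonal and has coarse space $U/G$. It is smooth because $U\to[U/G]$ is faithfully flat.

\begin{defn}\label{omega}
The canonical bundle $\omega_\cX=\OO_\cX(K_\cX)$ of a smooth algebraic stack is the determinant of its cotangent complex. Thus for a smooth morphism $f\colon W\to\cX$ from a scheme,
$$f^*\omega_\cX=\omega_W\otimes(\det\Omega_{W/\cX})^{-1}.$$
The canonical ring of $\cX$ is $\bigoplus_{n\geq 0} H^0(\cX,\omega_\cX^{n})$.
\end{defn}

In our examples $\omega_\cX^p=\pi^*\OO_Y(D)$, where $\pi\colon\cX\to Y$ is the coarse space and $D$ is a Cartier divisor. Since $\pi_*\OO_\cX=\OO_Y$, we have
$$H^0(\cX,\omega_\cX^{pn})=H^0(Y,nD).$$
The divisor $K_\cX$ is nef, big or semi-ample exactly when $D$ is, and its volume is that of $D/p$.

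\subsection{Section rings}

Recall that a Veronese subring of a finitely generated graded $k$-algebra is finitely generated. The next lemma is standard, see \cite[2.3.15]{lazarsfeld}. We give a proof valid in any characteristic.

\begin{lem}\label{nefbig}
Let $D$ be a nef and big Cartier divisor on a normal projective variety $X$. If $\bigoplus_n H^0(X,nD)$ is finitely generated then $D$ is semi-ample.
\end{lem}

\begin{proof}
Let $\mathfrak b_n$ be the base ideal of $|nD|$. By finite generation there is $r>0$ with $\mathfrak b_{rn}=\mathfrak b_r^n$ for all $n$. Write $D\sim_\Q A+E$ with $A$ ample and $E\geq0$. For rational $0<\epsilon<1$ the divisor $D-\epsilon E$ is ample. So if $\nu$ is a divisorial valuation centred at a closed point $x$, then
$$n\,\nu(\mathfrak b_r)=\nu(\mathfrak b_{rn})\leq rn\epsilon\,\nu(E)$$
for sufficiently divisible $n$. Letting $\epsilon\to0$ gives $\nu(\mathfrak b_r)=0$, so $x$ is not a base point of $|rD|$.
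\end{proof}

\begin{lem}\label{input}
\
\begin{enumerate}
\item If $k\neq\Fbar$, there is an elliptic curve over $k$ with a non-torsion divisor of degree zero.
\item For every $k$, there is a smooth projective surface over $k$ with a nef divisor which is not semi-ample.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take an elliptic curve defined over $\Fbar$. Its torsion points are defined over $\Fbar$, and it has a $k$-point which is not. Part (2) is the main result of \cite{totaro} when $k=\Fbar$, and follows in general by base change.
\end{proof}

\subsection{Prescribing a canonical divisor}

\begin{lem}\label{cover}
Let $V$ be a smooth projective variety of positive dimension and $A$ a very ample divisor. There are a smooth projective variety $Z$ and a generically finite surjection $g\colon Z\to V$ with $K_Z\sim g^*(K_V+A)$, and an exact sequence
$$0\to\OO_V\to g_*\OO_Z\to\OO_V(-A)\to0.$$
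A Cartier divisor $L$ on $V$ is nef, respectively semi-ample, if and only if $g^*L$ is.
\end{lem}

\begin{proof}
Let $Z\subset V\times\PP^1$ be a general member of the very ample system $|\OO_V(A)\boxtimes\OO(2)|$. It is smooth and connected. Adjunction gives $K_Z$, and pushing forward the ideal sequence of $Z$ gives the exact sequence. The last statement holds for every surjection of normal projective varieties. For semi-ampleness, take the Stein factorisation and use norms for its finite part.
\end{proof}

\section{An action of $\alpha_p$ compatible with scaling}

We fix the integers
$$m=2p+1,\qquad b=(p-1)m-1,\qquad c=b-1.$$
Then $m$ is prime to $p$, $b>p$ and $c\geq3$.

\begin{defn}\label{action}
Let $\alpha_p=\Spec k[a]/(a^p)$ act on $\A^1=\Spec k[s]$ by
$$a\cdot s=s\,(1+as^m)^{-1/m}.$$
\end{defn}

The binomial series has coefficients in $\Z_{(p)}$, and it is a finite sum because $a^p=0$. Where $s\neq0$ we have
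\begin{equation}\label{translate}
(a\cdot s)^{-m}=s^{-m}+a .
\end{equation}
Thus $a\cdot(a'\cdot s)$ and $(a+a')\cdot s$ have the same $m$-th power and agree modulo nilpotents. As $m$ is invertible they are equal where $s\neq0$, hence everywhere. So the formula does define an action.

By (\ref{translate}) the action is free where $s\neq0$. Its vector field is $-m^{-1}s^{m+1}\partial/\partial s$, so the ring of invariants is $k[s^p]$. Finally, it is compatible with scaling:
\begin{equation}\label{scale}
(\lambda^{-m}a)\cdot(\lambda s)=\lambda\,(a\cdot s)\qquad\text{for }\lambda\in\Gm.
\end{equation}

All the canonical divisors we need are computed from the following lemma.

\begin{lem}\label{W}
Let $\alpha_p$ act freely on $\A^2$ by $a\cdot(s,y)=(a\cdot s,y+a)$. Let $W$ be the quotient and $\Gamma\subset W$ the image of $\{s=0\}$. Set
$$u=s^p,\qquad z=y^p,\qquad v=y-s^{-m},$$
which are rational functions on $W$. Then $z\colon W\to\A^1$ is smooth, and
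$$\Div(u)=p\,\Gamma,\qquad \Div\Big(\frac{du}{u}\wedge dv\Big)=b\,\Gamma.$$
\end{lem}

\begin{proof}
Both $\A^2\to W$ and $\Spec k[y]\to\Spec k[z]$ are $\alpha_p$-torsors, so the first is the base change of the second. Hence $z$ is smooth by flat descent.

The line $\{s=0\}$ is invariant, so it is the scheme-theoretic preimage of $\Gamma=\Spec k[z]$. Therefore $\ord_\Gamma$ is the restriction of $\ord_s$. This gives $\ord_\Gamma u=p$ and $\ord_\Gamma v=-m$.

Since $k[s^{\pm1},y]=k[s^{\pm1},v]$ and $v$ is invariant, $W\setminus\Gamma=\Spec k[u^{\pm1},v]$. So both divisors are supported on $\Gamma$, and it remains to find the order of the $2$-form along $\Gamma$.

Choose integers $i,j$ with $pi-mj=1$. Then $j$ is prime to $p$, and $x=u^iv^j$ is a uniformiser along $\Gamma$. As $z$ is a coordinate on $\Gamma$, the form $dz\wedge dx$ generates $\omega_W$ at the generic point of $\Gamma$. From $z=v^p+u^{-m}$ we get
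$$dz\wedge dx=-mj\cdot x\,u^{-m}v^{-1}\cdot\frac{du}{u}\wedge dv .$$
The function $xu^{-m}v^{-1}$ has order $1-pm+m=-b$, which proves the lemma.
\end{proof}

\begin{lem}\label{U}
Let $\cU=[\A^1/\alpha_p]$, with coarse space $\Spec k[u]$, and let $\mathcal P\subset\cU$ be the Cartier divisor $[\{s=0\}/\alpha_p]$. Then $\cU\setminus\mathcal P=\Spec k[u^{\pm1}]$. Moreover $\Div(u)=p\mathcal P$, and the rational section $du/u$ of $\omega_\cU$ has divisor $b\mathcal P$.
\end{lem}

\begin{proof}
The first statement holds because the action is free where $s\neq0$.

The projection $W\to\cU$ is a $\Ga$-torsor, with $\Ga$ translating $y$. It is therefore smooth and surjective, and $\mathcal P$ pulls back to $\Gamma$. The line bundle $\Omega_{W/\cU}$ is generated by the form dual to the translation vector field, and on $W\setminus\Gamma$ this form is $dv$. So under Definition \ref{omega} the section $du/u$ corresponds to $(du/u)\wedge dv$. Now apply Lemma \ref{W}.
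\end{proof}

Next let $\alpha_p$ act diagonally on $\Spec k[s_1,s_2]$, by Definition \ref{action} on each factor. Put
$$R=k[s_1,s_2]^{\alpha_p},\qquad Q=\Spec R,\qquad u_i=s_i^p\in R.$$
The ring $R$ is normal. By (\ref{scale}) it is a graded subring $\bigoplus_j R_j$ of the polynomial ring. The action is free away from the origin, so $Q$ is smooth away from its vertex $o$.

\begin{lem}\label{Q}
The curves $\{u_i=1\}\subset Q$ are smooth. On $Q\setminus\{o\}$ there is a nowhere vanishing section $\Theta$ of $\omega_Q^{\otimes p}$ which is homogeneous of degree $-pc$.
\end{lem}

\begin{proof}
Let $\Gamma_i\subset Q$ be the image of $\{s_i=0\}$. Where $s_1\neq0$, the map
$$(s_1,s_2)\mapsto(s,y)=(s_2,s_1^{-m})$$
is \'etale, and it is equivariant by (\ref{translate}). Both actions are free, so it descends to an \'etale map $Q\setminus\Gamma_1\to W$. This map pulls $z$ back to $u_1^{-m}$. Hence $u_1$ is a smooth function on $Q\setminus\Gamma_1$, and the first claim follows by symmetry.

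Put $v=s_1^{-m}-s_2^{-m}\in k(Q)$ and
$$\theta=u_2^{-m}\,\frac{du_2}{u_2}\wedge dv .$$
By Lemma \ref{W}, on $Q\setminus\Gamma_1$ we have $\Div(u_2)=p\Gamma_2$ and
$$\Div(\theta)=(b-pm)\Gamma_2=-(m+1)\Gamma_2.$$
Differentiating $v^p=u_1^{-m}-u_2^{-m}$ in $k(Q)$ gives $u_1^{-m}du_1/u_1=u_2^{-m}du_2/u_2$. So exchanging the two indices sends $\theta$ to $-\theta$. It follows that $\Div(\theta)=-(m+1)(\Gamma_1+\Gamma_2)$ on $Q\setminus\{o\}$, and that
$$\Theta=(u_1u_2)^{m+1}\,\theta^{\otimes p}$$
has neither zeros nor poles there. The form $\theta$ has degree $-pm-m$, so $\Theta$ has degree
$$2p(m+1)-p(pm+m)=-p\big((p-1)m-2\big)=-pc.\qedhere$$
\end{proof}

\begin{lem}\label{Qbar}
Let $\overline Q=\Proj R[w]$ with $\deg w=1$, and identify $Q$ with the open set $\{w\neq0\}$.
\begin{enumerate}
\item $(w^p:u_1:u_2)$ defines a finite universal homeomorphism $\overline Q\to\PP^2$.
\item Each open set $\{u_i\neq0\}\subset\overline Q$ is the quotient of a smooth surface by $\mu_p$.
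\item On $\overline Q$ we have $\Div(\Theta)=(c-1)\Div(w^p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $k[w^p,u_1,u_2]$ contains the $p$-th power of every element of $R[w]$.

(2) Since $u_i$ has degree $p$, the ring of this open set is $(R[w]/(u_i-1))^{\mu_p}$. The ring $R[w]/(u_i-1)$ is smooth by Lemma \ref{Q}.

(3) The homogeneous elements $u_1$ and $v$ of $k(Q)$ have coprime degrees $p$ and $-m$. So $k(Q)=F(t)$, where $F$ is the field of elements of degree zero and $t$ has degree one. The complement $\overline Q\setminus Q$ is a prime divisor, whose valuation is trivial on $F$ and has uniformiser $t^{-1}$. Its coefficient in $\Div(w^p)$ is $p$. By homogeneity,
\begin{equation}\label{homog}
\Theta=t^{-pc}\,\varphi\,\Big(\frac{dt}{t}\wedge\beta\Big)^{\otimes p}
\end{equation}
for some non-zero $\varphi\in F$ and $\beta\in\Omega_{F/k}$. So $\Theta$ has order $pc-p$ along this divisor.
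\end{proof}

\begin{rem}\label{notlc}
The valuation of $F(t)$ with uniformiser $t$ is centred at $o$, and by (\ref{homog}) its discrepancy is $-c-1$. So $Q$ is not log canonical, and our examples are consistent with \cite{waldron}.
\end{rem}

\section{Proof of main results}

We first twist the models of the previous section by a line bundle.

\begin{prop}\label{twistvar}
Let $Z$ be a smooth projective variety and $M$ a Cartier divisor on $Z$. Let
$$q\colon X=\Proj_Z\Big(\bigoplus_{j\geq0}R_j\otimes_k\OO_Z(jM)\Big)[w]\longrightarrow Z .$$
Let $T$ be the Cartier divisor $\Div(w^p)$, and $Z_0\subset X\setminus T$ the section of vertices.
\begin{enumerate}
\item $X$ is a normal projective variety, and is Zariski locally the quotient of a smooth variety by $\alpha_p$ or $\mu_p$.
\item There is a finite universal homeomorphism
$$X\to\PP_Z\big(\OO_Z\oplus\OO_Z(pM)^{\oplus2}\big)$$
under which $\OO(1)$ pulls back to $\OO_X(T)$.
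\item $pK_X\sim p\,q^*(K_Z-cM)+(c-1)T$.
\item $q_*\OO_X(nT)=\bigoplus_{j=0}^{pn}R_j\otimes_k\OO_Z(jM)$ for $n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
A generator $e$ of $\OO_Z(M)$ over an open set $U$ identifies $q^{-1}(U)$ with $\overline Q\times U$, by sending $r\in R_j$ to $r\otimes e^j$. So (1) and (2) follow from Lemma \ref{Qbar} and the definition of $Q$.

Replacing $e$ by $fe$, for a unit $f$, multiplies elements of degree $j$ by $f^j$. By Lemma \ref{Q} it multiplies the relative pluricanonical form $\Theta$ by $f^{-pc}$. The local maps $e^{-pc}\mapsto\Theta$ therefore glue. By Lemma \ref{Qbar}(3) they give
$$pK_{X/Z}\sim-pc\,q^*M+(c-1)T,$$
which is (3).

For (4), a non-zero element of $R_j$ has a pole of order $j$ along the support of $T$, and $T$ has multiplicity $p$.
\end{proof}

For the orbifolds we use the $\PP^1$-bundle $q\colon Y\to Z$ with two disjoint sections $S_0$ and $S_\infty$ given by
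$$Y\setminus S_\infty=\Spec_Z\bigoplus_{j\geq0}\OO_Z(jpM),\qquad
Y\setminus S_0=\Spec_Z\bigoplus_{j\leq0}\OO_Z(jpM).$$
Then $S_\infty\sim S_0+p\,q^*M$, and for integers $n_0,n_\infty$ we have
\begin{equation}\label{push}
q_*\OO_Y(n_0S_0+n_\infty S_\infty)=\bigoplus_{-n_0\leq j\leq n_\infty}\OO_Z(jpM).
\end{equation}

\begin{prop}\label{twiststack}
There are orbifolds $\cX$ and $\cX'$ with coarse space $Y$ as follows.
\begin{enumerate}
\item $\cX$ has stabiliser $\alpha_p$ along $S_0\cup S_\infty$ and is a scheme elsewhere. The bundle $\omega_\cX^p$ is the pullback of $\OO_Y(D)$, where
$$D=p\,q^*K_Z+bS_0+bS_\infty\sim p\,q^*(K_Z-bM)+2bS_\infty.$$
\item $\cX'$ has stabiliser $\alpha_p$ along $S_0$ and is a scheme elsewhere. The bundle $\omega_{\cX'}^p$ is the pullback of $\OO_Y(D')$, where
$$D'=p\,q^*K_Z+bS_0-pS_\infty.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbb L=\Spec_Z\bigoplus_{j\geq0}\OO_Z(jM)$. A local generator of $\OO_Z(M)$ gives a fibre coordinate $s$ on $\mathbb L$, and $u=s^p$ is a fibre coordinate on $Y\setminus S_\infty$. Let $G\to Z$ be the Frobenius kernel of the line bundle whose fibre coordinate $a$ transforms like $s^{-m}$. Locally on $Z$ this is $\alpha_p$, and by (\ref{scale}) the formula of Definition \ref{action} gives an action of $G$ on $\mathbb L$.

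Locally on $Z$ the stack $[\mathbb L/G]$ is $\cU\times Z$. So it is smooth, its coarse space is $Y\setminus S_\infty$, and it agrees with this space away from $S_0$. Glue it to $Y\setminus S_0$ to obtain $\cX'$. To obtain $\cX$, glue it instead to the stack over $Y\setminus S_0$ constructed in the same way from $-M$. Locally on $Y$, both stacks are quotients of a finite $Y$-scheme by a finite flat group scheme. Hence they are proper with finite diagonal.

The relative form $du/u$ does not depend on the chosen generator. It identifies the canonical bundle with $q^*\omega_Z$ away from $S_0\cup S_\infty$. Along a section which carries a stack structure, Lemma \ref{U} shows that the divisor of its $p$-th tensor power is the pullback of $b$ times that section. Along $S_\infty$ in $\cX'$ it has a simple pole. This gives both formulas.
\end{proof}

\begin{proof}[Proof of \ref{universal}]
Let $r=c$ for the variety and $r=b$ for the orbifold. Choose an ample divisor $H$ on $V$ such that $rL+H$ is ample and
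$$A=r(L+H)-K_V$$
is very ample. Take $g\colon Z\to V$ from Lemma \ref{cover}, and put $L_Z=g^*L$ and $M=g^*H$. Then $M$ and $rL_Z+M$ are semi-ample and big, and
$$K_Z-rM\sim rL_Z .$$

\textit{Step 1: The variety.} Let $X$ be as in Proposition \ref{twistvar}. Then
\begin{equation}\label{KX}
pK_X\sim pc\,q^*L_Z+(c-1)T.
\end{equation}
By part (2) of that proposition, $T$ is semi-ample and $T-p\,q^*M$ is linearly equivalent to an effective divisor. Also $T$ is big, because $\OO(1)$ has top self-intersection $(d+1)p^dM^d>0$. Since $c\geq3$, the expression
$$pK_X\sim(c-2)T+(T-p\,q^*M)+p\,q^*(cL_Z+M)$$
shows that $K_X$ is big.

If $L$ is nef or semi-ample then so is $K_X$, by (\ref{KX}). Conversely, $T$ is disjoint from $Z_0$, so $pK_X$ restricts to $pcL_Z$ on $Z_0\cong Z$. If $K_X$ is nef or semi-ample then so is $L_Z$, and hence so is $L$ by Lemma \ref{cover}.\medskip

\textit{Step 2: The orbifold.} Let $\cX$ be as in Proposition \ref{twiststack}. Then
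\begin{equation}\label{KcX}
D\sim pb\,q^*L_Z+2bS_\infty.
\end{equation}
The divisor $S_\infty\sim S_0+p\,q^*M$ is semi-ample, because the two sections are disjoint. It is big since $S_\infty^{d+1}=p^dM^d>0$. So
$$D\sim(2b-1)S_\infty+S_0+p\,q^*(bL_Z+M)$$
is big. Finally $D$ restricts to $pbL_Z$ on $S_0\cong Z$, and we conclude as in Step 1.
\end{proof}

\begin{proof}[Proof of \ref{varieties}]
For (1) and (3), apply Theorem \ref{universal} to the curve and to the surface of Lemma \ref{input}. In both cases $L$ is nef but not semi-ample. So $K_X$ is nef and big but not semi-ample, and $R(K_X)$ is not finitely generated by Lemma \ref{nefbig}.

For (2), apply Proposition \ref{twistvar} to an elliptic curve $Z$ and a non-torsion divisor $M$ of degree zero. A sum of line bundles of degree zero is nef, so $T$ is nef. Hence $pK_X\equiv(c-1)T$ is nef. For $n>0$,
$$H^0(X,npK_X)=\bigoplus_{j=0}^{np(c-1)}R_j\otimes_k H^0\big(Z,(j-npc)M\big).$$
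Here $j-npc$ is never zero, so every summand vanishes. Taking $p$-th powers of sections shows that all plurigenera vanish.

The assertions common to all three cases are contained in Proposition \ref{twistvar}.
\end{proof}

\begin{proof}[Proof of \ref{stacks}]
Parts (1) and (3) follow from Theorem \ref{universal} and Lemmas \ref{input} and \ref{nefbig}, exactly as above.

For (2), apply Proposition \ref{twiststack} to an elliptic curve $Z$ and a non-torsion divisor $M$ of degree zero. Then $S_0\equiv S_\infty$ is nef and $S_0^2=0$. As $b>p$, both $D\equiv2bS_0$ and $D'\equiv(b-p)S_0$ are nef of numerical dimension one. For $n>0$, formula (\ref{push}) gives
$$h^0(Y,nD)=\sum_{j=-nb}^{nb}h^0(Z,jpM)=1,\qquad
h^0(Y,nD')=\sum_{j=-nb}^{-np}h^0(Z,jpM)=0.$$
So $\cX$ has Kodaira dimension $0$ and $\cX'$ has Kodaira dimension $-\infty$.

For (4), let $V=E\times E$ for an elliptic curve $E$. Let $F_1,F_2$ be fibres of the two projections and $\Delta$ the diagonal. Take the orbifold constructed in the proof of Theorem \ref{universal} from
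$$L=F_1-F_2,\qquad H=h(F_1+F_2+\Delta),$$
where $h$ is a large integer. Then $L^2=-2$, $L\cdot H=0$ and $H^2=6h^2$. By (\ref{push}) and (\ref{KcX}),
$$h^0(Y,nD)=\sum_{i=0}^{2bn}h^0(Z,g^*N_{n,i}),\qquad\text{where } N_{n,i}=p(bnL+iH).$$
For $n>0$ the number $N_{n,i}^2=p^2(6h^2i^2-2b^2n^2)$ is never zero. We estimate each term using the exact sequence of Lemma \ref{cover}.

Suppose $N_{n,i}^2<0$. Effective divisors on an abelian surface are nef, so neither $N_{n,i}$ nor $N_{n,i}-A$ has a section. Hence $h^0(Z,g^*N_{n,i})=0$.

Suppose $N_{n,i}^2>0$. Then $N_{n,i}$ is ample, so $h^0(N_{n,i})=N_{n,i}^2/2$ and $h^1(N_{n,i})=0$. Therefore
$$h^0(Z,g^*N_{n,i})=h^0(N_{n,i})+h^0(N_{n,i}-A).$$
Fix $i_0$ such that $pi_0H-A$ is linearly equivalent to an effective divisor. For large $n$ we have $i\geq i_0$, and
$$h^0(N_{n,i-i_0})\leq h^0(N_{n,i}-A)\leq h^0(N_{n,i}).$$
The outer terms differ by $O(n)$, uniformly in $i\leq2bn$. So $h^0(Z,g^*N_{n,i})=N_{n,i}^2+O(n)$.

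Summing over $i$ gives
$$h^0(Y,nD)=p^2b^3n^3\int_{1/(\sqrt3h)}^{2}(6h^2t^2-2)\,dt+O(n^2).$$
The volume of $K_\cX$ is therefore
$$\lim_{n\to\infty}\frac{3!\,h^0(Y,nD)}{(pn)^3}
=\frac{6b^3}{p}\Big(16h^2-4+\frac{4}{3\sqrt3\,h}\Big),$$
which is irrational.
\end{proof}

\end{document}
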